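\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Isot}{Isot}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Generic isotropic rank of harmonic polynomials]{Generic isotropic rank of harmonic polynomials:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
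S.~Canino and C.~Flavi computed the dimensions of all secant varieties of the variety of $d$-th powers of isotropic linear forms, and hence the isotropic rank of a general harmonic form. We give a short proof of their theorem which uses no computer calculation and no earlier interpolation theorem. The hardest case, that of cubics, is settled by one specialisation to a linear section of codimension two, whose residual linear system can be written down explicitly.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial in $\bbC[x_0,\dots,x_n]$ is \emph{harmonic} if it lies in the kernel of the Laplace operator
\[
\frac{\partial^2}{\partial x_0^2}+\dots+\frac{\partial^2}{\partial x_n^2}.
\]
The simplest examples are the powers of \emph{isotropic} linear forms, that is, of forms $a_0x_0+\dots+a_nx_n$ with $a_0^2+\dots+a_n^2=0$. It is classical that their $d$-th powers span the space $\calH_{n,d}$ of harmonic forms of degree $d$.

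\subsection{Isotropic rank}
The \emph{isotropic rank} of a harmonic form is the least number of such powers adding up to it. Let $\Isot_{n,d}\subset\bbP(\calH_{n,d})$ be the variety of $d$-th powers of isotropic linear forms. Its \emph{$r$-th secant variety} $\sigma_r(\Isot_{n,d})$ is the closure of the union of the spans of $r$ of its points, and the isotropic rank of a general form is the first $r$ for which it fills $\bbP(\calH_{n,d})$.

For powers of arbitrary linear forms, the dimensions of the secant varieties were found by J.~Alexander and A.~Hirschowitz in \cite{AH95}; later proofs are in \cite{Cha01,Cha02,BO08,Pos12}. General bounds for varieties invariant under a group are given in \cite{BC23}. The complete answer for isotropic linear forms is the main result of S.~Canino and C.~Flavi in \cite{CF25}.

\begin{teo}[Canino--Flavi]\label{teo:main}
Let $n,r\geq 1$. For $d\geq 3$ we have
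\[
\dim\sigma_r(\Isot_{n,d})=\min\{rn-1,\ \dim\calH_{n,d}-1\},
\]
and for $d=2$ we have
\[
\dim\sigma_r(\Isot_{n,2})=
\begin{cases}
rn-\binom{r-1}{2}-1, & \text{if } r\leq n,\\
\dim\calH_{n,2}-1, & \text{if } r\geq n+1.
\end{cases}
\]
Hence a general element of $\calH_{n,d}$ has isotropic rank $n+1$ if $d=2$, and
\[
\left\lceil\frac1n\left(\binom{n+d}{n}-\binom{n+d-2}{n}\right)\right\rceil\quad\text{if } d\geq 3.
\]
\end{teo}

\subsection{The strategy of the proof}
Theorem~\ref{teo:main} is a statement about general double points on a smooth quadric of $\bbP^n$. In \cite{CF25}, cubics are treated with the technique of M.~C.~Brambilla and G.~Ottaviani \cite{BO08}, through five inductions involving up to three linear sections of codimension six. Higher degrees follow from the differential Horace lemma of \cite{AH00} and from known results on $\bbP^1\times\bbP^1$. Altogether, twenty-two base cases, reaching $n=17$, are verified by computer.

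Here all degrees $d\geq3$ are treated with one inductive step, Proposition~\ref{prop:step}, which is proved directly, and the induction starts from the conic. For cubics we apply the step to the section $x=y=0$ of the quadric $xy=q(z)$. Hyperplanes fail for cubics because two double points impose one condition in common on the residual quadric. In codimension two the residue is a \emph{pair} of quadrics, different points impose conditions on different members of the pair's span, and the overlap disappears. What remains is a count of coefficients (Lemma~\ref{lem:cubic}). The numbers of points to be specialised are given by a closed formula, so no division into congruence classes is needed. One case, $(n,d)=(5,4)$, escapes the step and is settled with an explicit cubic.

Several ideas come from earlier work. Lemma~\ref{lem:horace} is a version of the differential Horace method of \cite{AH92,AH00}, and for $d\geq4$ our induction has the same outline as those in \cite{Cha01,BO08,CF25}. For cubics of $\bbP^n$, specialisation in codimension two predates \cite{BO08}; see \cite{AH95,Cha02} and the introduction of \cite{Pos12}. Lemma~\ref{lem:ranktwo} can be deduced from L.~Lov\'asz's theorem on independent lines \cite{Lov80}; we prove it by an exchange argument like those in \cite{Adl88,BC23}. The case $(5,4)$ uses the idea of Terracini's second lemma (see \cite{Ter11} and \cite[Section~2]{BO08}). None of these results is assumed below.

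\section{Harmonic polynomials and double points on quadrics}

In this section we recall the standard translation into an interpolation problem and solve it for $d=2$. For $n=1$ the variety $\Isot_{1,d}$ consists of two points spanning the line $\bbP(\calH_{1,d})$, and Theorem~\ref{teo:main} is clear. From now on $n\geq2$.

\subsection{Apolarity and interpolation}
Let $Q_n\subset\bbP^n$ be a smooth quadric and $R_{n,d}$ the degree $d$ part of its coordinate ring. For $d\geq1$ we set
\[
f_{n,d}=\dim R_{n,d}=\binom{n+d}{n}-\binom{n+d-2}{n}=\binom{n+d-1}{d}+\binom{n+d-2}{d-1},\qquad k_{n,d}=\frac{f_{n,d}}{n}.
\]
Then $f_{n,d}=f_{n,d-1}+f_{n-1,d}$ for $d\geq 2$, and
\[
k_{n,3}=\frac{(n+1)(n+5)}{6},\qquad k_{n,4}=\frac{(n+1)(n+2)(n+7)}{24}.
\]

We represent points of $Q_n$ by non-zero vectors of its affine cone, which has dimension $n$, and we write $D_P$ for the differential at $P$. A form $F\in R_{n,d}$ is \emph{singular at $P$} if $D_PF$ vanishes on the tangent space of the cone. These are $n$ linear conditions, and they imply $F(P)=0$ by Euler's formula.

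Let $h_{n,d}(r)$ be the dimension of the space of forms in $R_{n,d}$ singular at $r$ general points. By semicontinuity, it is the minimum of this dimension over all $r$-tuples of points. Writing $a_+=\max\{a,0\}$, we have $h_{n,d}(r)\geq(f_{n,d}-rn)_+$. We consider the statement
\[
C_{n,d}\colon\qquad h_{n,d}(r)=(f_{n,d}-rn)_+\quad\text{for every } r\geq0.
\]
It holds for $n=2$, since $R_{2,d}$ is the space of binary forms of degree $2d$.

\begin{lem}[Terracini]\label{lem:terracini}
We have $\dim\calH_{n,d}=f_{n,d}$ and $\dim\sigma_r(\Isot_{n,d})=f_{n,d}-1-h_{n,d}(r)$.
\end{lem}

\begin{proof}
Take $Q_n=\{\sum x_i^2=0\}$. Differentiation gives a perfect pairing on forms of degree $d$, under which $\calH_{n,d}$ is the annihilator of the multiples of $\sum x_i^2$. So $\calH_{n,d}$ is dual to $R_{n,d}$. If $\ell_P$ is the linear form with coefficient vector $P$, then $\ell_P^d$ is the functional $F\mapsto d!\,F(P)$. The cone over $\sigma_r(\Isot_{n,d})$ is the closure of the image of $(P_1,\dots,P_r)\mapsto\sum\ell_{P_i}^d$. The annihilator of the image of the differential of this map consists of the forms singular at all $P_i$, and we conclude by generic smoothness.
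\end{proof}

\subsection{The case \texorpdfstring{$d=2$}{d=2}}
The following remark will be used again for cubics.

\begin{rem}\label{rem:mu}
Let $G$ and $q$ be quadratic forms on a vector space. If $D_{p_i}G=\mu_iD_{p_i}q$ at vectors $p_i$ which are pairwise non-orthogonal for $q$, then all the $\mu_i$ are equal. Indeed, $D_{p_i}G(p_j)$ and $D_{p_i}q(p_j)$ are both symmetric in $i$ and $j$.
\end{rem}

\begin{prop}\label{prop:d2}
We have $h_{n,2}(r)=\binom{n+2-r}{2}$ for $1\leq r\leq n$, and $h_{n,2}(r)=0$ for $r\geq n+1$.
\end{prop}

\begin{proof}
We may assume $r\leq n+1$. General points $P_1,\dots,P_r\in Q_n$ are linearly independent and pairwise non-orthogonal. By Remark~\ref{rem:mu}, an element of $R_{n,2}$ singular at them has exactly one representative whose differential on $\bbC^{n+1}$ vanishes at every $P_i$. These representatives are the quadratic forms on $\bbC^{n+1}/\langle P_1,\dots,P_r\rangle$.
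\end{proof}

\section{Secant varieties in degree at least three}

In this section we prove $C_{n,d}$ for $d\geq3$. We first set up the inductive step, and then apply it for $d=3$ and for $d\geq4$.

\subsection{The differential Horace method in codimension one and two}
Let $c\in\{1,2\}$, $n\geq c+2$ and $d\geq3$. Write the equation of $Q_n$ as
\[
x^2=q(z)\quad\text{if } c=1,\qquad\qquad xy=q(z)\quad\text{if } c=2,
\]
where $q$ is non-degenerate in $n+1-c$ variables $z$. Put $w=x$ or $w=(x,y)$ accordingly, and let $Y\cong Q_{n-c}$ be the section $w=0$. It is irreducible. Let $I$ be the kernel of the restriction $R_{n,d}\to R_{n-c,d}$. Every $F\in I$ has a \emph{normal derivative} $\partial F\in(R_{n-c,d-1})^c$, given by
\[
\partial(xG)=G|_Y,\qquad\text{respectively}\qquad \partial(xG_1+yG_2)=(G_1|_Y,G_2|_Y).
\]

\begin{defn}
Let $P_1,\dots,P_s\in Q_n$, $Z_1,\dots,Z_\eps\in Y$ and $v_1,\dots,v_\eps\in\bbC^c$. Their \emph{residual space} $W$ consists of the forms $F\in I$ which are singular at every $P_i$ and such that, for every $j\leq\eps$, we have $\partial F(Z_j)=0$ and the form $v_j\cdot\partial F$ on $Y$ is singular at $Z_j$. We set
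\[
t=s+\eps,\qquad N=f_{n,d}-f_{n-c,d}-tn+\eps.
\]
\end{defn}

Each $P_i$ gives $n$ conditions and each $Z_j$ gives $n-1$, so $N$ is the expected dimension of $W$.

\begin{lem}\label{lem:horace}
Take $u$ further points $Z_{\eps+1},\dots,Z_{\eps+u}\in Y$. Let $T\subset R_{n-c,d}$ be the space of forms singular at these $u$ points and vanishing at $Z_1,\dots,Z_\eps$. Let $W_u$ be the space of $F\in W$ such that $\partial F$ vanishes at these $u$ points. Then
\[
h_{n,d}(t+u)\leq\dim T+\dim W_u.
\]
\end{lem}

\begin{proof}
Put $v_j=0$ for $j>\eps$. Choose local analytic coordinates $(w,\zeta)$ on the cone over $Q_n$, centred at $Z_j$, and let $Z_j(\theta)$ be the point with coordinates $(\theta v_j,0)$. Fix a complement $I'$ of $I$ in $R_{n,d}$. For small $\theta\neq0$, every form is uniquely $F+\theta E$ with $F\in I$ and $E\in I'$. It is singular at all the points $P_i$ and $Z_j(\theta)$ if and only if
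\[
D_{P_i}(F+\theta E)=0,\qquad
\frac{\partial(F+\theta E)}{\partial w}\bigl(Z_j(\theta)\bigr)=0,\qquad
\frac1\theta\,\frac{\partial(F+\theta E)}{\partial\zeta}\bigl(Z_j(\theta)\bigr)=0.
\]
Since $\partial F/\partial\zeta$ vanishes on $w=0$, this linear system in $(F,E)$ extends holomorphically to $\theta=0$. There it reads
\[
D_{P_i}F=0,\qquad \partial F(Z_j)=0,\qquad D_{Z_j}\bigl(v_j\cdot\partial F+E|_Y\bigr)=0.
\]
By semicontinuity, the solutions of the last system form a space of dimension at least $h_{n,d}(t+u)$. For any solution, Euler's formula and the last two equations give $E(Z_j)=0$ for all $j$. Moreover $E|_Y$ is singular at $Z_j$ for $j>\eps$. Hence $E|_Y\in T$. Finally, $E|_Y=0$ means $E=0$, and the solutions with $E=0$ form $W_u$.
\end{proof}

To bound $\dim W_u$ for $c=2$, we need to know how many conditions general points impose on pairs of functions. Let $X$ be an irreducible variety. The \emph{rank} of a vector space of pairs of regular functions on $X$ is the dimension of its span over the function field $\bbC(X)$. It equals the number of conditions imposed by vanishing at one general point.

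\begin{lem}\label{lem:ranktwo}
Let $V$ be a space of pairs of regular functions on $X$ with $\dim V\leq N$. Assume that every rank one subspace of $V$ has dimension at most $(N+1)/2$. Then the subspace $V_u$ of pairs vanishing at $u$ general points has dimension at most $(N-2u)_+$.
\end{lem}

\begin{proof}
Let $j$ be the least integer such that $V_j$ has rank at most one. For $u\leq j$ we have $\dim V_u=\dim V-2u$, so we may assume $u>j$ and $V_u\neq0$. Then $V_j$ spans a line $L\subset\bbC(X)^2$, which a priori depends on the $j$ points. Since $V_{j+1}\neq0$, any $j$ among $j+1$ general points give the same line. Exchanging the points one at a time, we see that $L$ is the same for all general $j$-tuples. Hence $V_u$ lies in the fixed rank one subspace $V'=V\cap L$, and $\dim V_u=\dim V'-u$. Therefore
\[
\dim V_u\leq 2\dim V_u-1=2\dim V'-1-2u\leq N-2u.\qedhere
\]
\end{proof}

\begin{defn}
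The residual space $W$ is \emph{good} if $\dim W\leq N$, the map $\partial$ is injective on $W$, and, when $c=2$, every rank one subspace of $\partial W$ has dimension at most $(N+1)/2$.
\end{defn}

Set $\kappa=k_{n,d}-k_{n-c,d}$. The arithmetic condition that we need is
\begin{equation}\label{eq:balance}
0\leq\eps<n-c,\qquad \bigl|(n-c)(t-\kappa)-\eps\bigr|<1.
\end{equation}
It is always satisfied by the \emph{standard choice}
\[
t=\lceil\kappa\rceil,\qquad \eps=\lfloor(n-c)(t-\kappa)\rfloor,\qquad s=t-\eps.
\]

\begin{prop}\label{prop:step}
Let $s,\eps\geq0$ satisfy \eqref{eq:balance}. Assume that, for general $Z_1,\dots,Z_\eps\in Y$, some choice of the $P_i$ and $v_j$ gives a good residual space. Then $C_{n-c,d}$ implies $C_{n,d}$.
\end{prop}

\begin{proof}
For $u\geq0$ put
\[
A=f_{n-c,d}-(n-c)u-\eps,\qquad B=N-cu,
\]
so that $A+B=f_{n,d}-(t+u)n$. Take the points $Z_j$ in Lemma~\ref{lem:horace} to be general. Then $\dim T=A_+$ by $C_{n-c,d}$, since a general point imposes one condition on any non-zero space of forms. Also $\dim W_u\leq B_+$, for the same reason if $c=1$ and by Lemma~\ref{lem:ranktwo} if $c=2$. Now
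\[
cA-(n-c)B=nA-(n-c)(A+B)=n\bigl((n-c)(t-\kappa)-\eps\bigr)
\]
has absolute value less than $n$. So the integers $A$ and $B$ cannot have strictly opposite signs, and
\[
h_{n,d}(t+u)\leq A_++B_+=(A+B)_+.
\]
This settles all $r\geq t$. For $u=0$ we have $A>0$, hence $B\geq0$. Thus $t$ general double points impose independent conditions, and so do fewer.
\end{proof}

\begin{cor}\label{cor:hyperplane}
Let $c=1$ and let $s,\eps\geq 0$ satisfy \eqref{eq:balance}. If $h_{n,d-1}(t)=f_{n,d-1}-tn$ and $h_{n,d-2}(s)=0$, then $C_{n-1,d}$ implies $C_{n,d}$.
\end{cor}

\begin{proof}
Among $t$ general points of $Q_n$, any $\eps\leq n-2$ lie on a smooth hyperplane section avoiding the others. All smooth hyperplane sections are equivalent under the orthogonal group. Hence, for general $P_i\in Q_n$ and $Z_j\in Y$, the forms of degree $d-1$ singular at these $t$ points form a space of dimension $h_{n,d-1}(t)$.

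Take $v_j=1$. Then $W$ consists of the forms $xG$ with $G$ singular at the $P_i$ and $G|_Y$ singular at the $Z_j$. One more condition at each $Z_j$ makes $G$ singular there, so $\dim W\leq h_{n,d-1}(t)+\eps=N$. If $G|_Y=0$, then $G=xG'$ with $G'$ singular at the $P_i$, so $G'=0$. Thus $W$ is good.
\end{proof}

\subsection{The interpolation problem in degree 3}
Let $d=3$, $c=2$ and $n\geq5$, and make the standard choice. Then $\kappa=2(n+2)/3$ and $t-\kappa\leq2/3$, so
\[
5\leq t\leq n,\qquad s\geq\kappa-(n-3)(t-\kappa)\geq\frac{10}{3}.
\]
In particular $s\geq4$. Note also that $\eps=1$ if $n=5$.

\begin{lem}\label{lem:cubic}
In the coordinates $(x,y,z)$, let $P_{s-1}=(1,0,0)$ and $P_s=(0,1,0)$. Let the other $P_i$, the $Z_j$ and the $v_j$ be general. Then the residual space $W$ is good.
\end{lem}

\begin{proof}
Put $b=t-2\geq3$ and $a=n-1-b\geq1$, so that there are $a+b$ variables $z$. Since $f_{n,3}-f_{n-2,3}=n^2+2n-1$, we have
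\[
N=(a+1)n-1+\eps.
\]
For $i\leq s-2$ write $P_i=(x_i,y_i,p_i)$. For $i=s-2+j$, with $1\leq j\leq\eps$, write $Z_j=(0,0,p_i)$ and $v_j=(x_i,y_i)$. By generality, $p_1,\dots,p_b$ are linearly independent and pairwise non-orthogonal for $q$, all $x_iy_i$ are non-zero, and the $2b$ points $[x_i:\pm y_i]\in\bbP^1$ are distinct. We take $p_1,\dots,p_b$ as the first coordinate vectors.

The monomials not divisible by $xy$ are a basis of $R_{n,3}$. Singularity at $P_{s-1}$ and $P_s$ removes those divisible by $x^2$ or $y^2$. So every $F\in W$ is uniquely written as
\[
F=xG_1(z)+yG_2(z)+q(z)\ell(z),
\]
with $G_1,G_2$ quadratic and $\ell$ linear, and $\partial F=(G_1|_Y,G_2|_Y)$. Near $P_i$, for $i\leq s-2$, we use the coordinates $(x,z)$, with $y=q(z)/x$. The vanishing of $F$ and of $x\,\partial F/\partial x=xG_1-yG_2$ gives
\begin{equation}\label{eq:values}
x_iG_1(p_i)=y_iG_2(p_i)=-\tfrac12\,x_iy_i\,\ell(p_i)\qquad(i\leq s-2).
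\end{equation}
If $\ell=0$, the conditions defining $W$ therefore become
\begin{equation}\label{eq:ellzero}
G_1(p_i)=G_2(p_i)=0,\qquad D_{p_i}(x_iG_1+y_iG_2)=\mu_iD_{p_i}q\qquad(i\leq b),
\end{equation}
where the differentials are taken on $\bbC^{n-1}$, the $\mu_i$ are scalars, and $\mu_i=0$ for $i\leq s-2$.

\smallskip
\emph{Dimension.} Requiring $\ell$ and all $\mu_i$ to vanish imposes at most $n-1+\eps$ conditions on $W$. Write such an $F$ as $\sum_{i\leq k}g_{ik}(x,y)z_iz_k$, with $g_{ik}=g_{ki}$ linear. Then \eqref{eq:ellzero} says that $g_{ii}=0$ and $g_{ik}(x_i,y_i)=0$ for all $i\leq b$ and all $k$. For $i<k\leq b$, the form $g_{ik}$ vanishes at two points of $\bbP^1$, so it is zero. For $i\leq b<k$, it is determined up to a scalar. This leaves at most $ab+2\binom{a+1}{2}=an$ parameters, so $\dim W\leq N$.

\smallskip
\emph{Injectivity.} If $\partial F=0$, then $G_1,G_2\in\bbC q$, so $F=qL$ with $L$ linear in $x,y,z$. As $q(p_1)$ and $q(p_2)$ are non-zero, $L$ is singular at $P_1$ and $P_2$. No hyperplane is tangent to $Q_n$ at two points, so $L=0$.

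\smallskip
\emph{Rank one subspaces.} Let $W'\subset W$ be such that $\partial W'$ has rank one. For $n\geq6$ the coordinate ring of $Y$ is factorial, because $q$ has rank at least five (see \cite[Exercise~II.6.5]{Har77}). For $n=5$ we use instead the bihomogeneous coordinate ring of $Y\cong\bbP^1\times\bbP^1$. In both cases, the elements of $\partial W'$ are multiples $g\cdot(\alpha,\beta)$ of one pair of coprime forms.

Suppose first that $(\alpha,\beta)$ is not constant. We check that $\dim W'\leq n$, which is at most $(N+1)/2$. For $n\geq6$ this holds because $\deg g\leq1$. For $n=5$, the form $g$ lies in a space of dimension at most $4$, unless it has bidegree $(2,1)$ or $(1,2)$. In that case $\alpha$ and $\beta$ have no common zero, so $g(Z_1)=0$ and $\dim W'\leq6-1$.

Suppose now that $\alpha,\beta\in\bbC$. Then $\beta G_1-\alpha G_2\in\bbC q$ on $W'$. So, on a subspace of codimension at most one, $(G_1,G_2)=(\alpha G,\beta G)$ for a quadratic form $G(z)$. Let $\delta_\pm$ be the number of indices $i\leq b$ with $\alpha x_i=\pm\beta y_i$, so that $\delta_++\delta_-\leq1$. On this subspace:
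\begin{itemize}
\item By \eqref{eq:values}, $\ell(p_i)=0$ whenever $i\leq s-2=b-\eps$ and $\alpha x_i\neq\beta y_i$. So $\ell$ lies in a space of dimension at most $a+\eps+\delta_+$.
\item If $\ell=0$, then $G$ vanishes at all $p_i$ by \eqref{eq:ellzero}. Moreover, $D_{p_i}G$ is a multiple of $D_{p_i}q$ for the $b-\delta_-$ indices with $\alpha x_i+\beta y_i\neq0$. One of these indices is $1$ or $2$, where the multiple is zero, so all the multiples are zero by Remark~\ref{rem:mu}. Hence $G$ lies in a space of dimension $\binom{a+1}{2}+a\delta_-$.
\end{itemize}
Since $\delta_++a\delta_-\leq a$, we get $\dim W'\leq\binom{a+1}{2}+2a+\eps+1$. Using $n=a+b+1$, we conclude that
\[
N+1-2\dim W'\geq(a+1)(b-3)+2-\eps\geq b-1-\eps=s-3>0.\qedhere
\]
\end{proof}

\begin{teo}\label{teo:cubics}
The statement $C_{n,3}$ holds for every $n\geq2$.
\end{teo}

\begin{proof}
We know $C_{2,3}$. For $n=3,4$ we apply Corollary~\ref{cor:hyperplane} with $s=t=2$ and $\eps=0$. Here $\kappa=11/6$ and $\kappa=13/6$ respectively, so \eqref{eq:balance} holds. We have $h_{n,2}(2)=\binom n2=f_{n,2}-2n$ by Proposition~\ref{prop:d2}, and $h_{n,1}(2)=0$. For $n\geq5$, Lemma~\ref{lem:cubic} and Proposition~\ref{prop:step} show that $C_{n-2,3}$ implies $C_{n,3}$.
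\end{proof}

\subsection{The interpolation problem for \texorpdfstring{$d\geq4$}{d>=4}}
From now on $c=1$. We start by checking the numerical hypotheses of Corollary~\ref{cor:hyperplane}.

\begin{lem}\label{lem:num}
Let $n\geq3$ and $d\geq4$. The standard choice satisfies:
\begin{enumerate}
\item $tn\leq f_{n,d-1}$;
\item $sn\geq f_{n,d-2}$, if $d\geq5$;
\item $s\geq n+1$, if $d=4$ and $n\neq5$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=n-1$. We have $n\kappa=f_{n,d-1}-k_{m,d}$ and $\eps\leq n-2$.

(1): Since $k_{m,d}\geq k_{m,4}=n(n+1)(n+6)/24\geq n$, we get $tn<n\kappa+n\leq f_{n,d-1}$.

(2): From $s\geq\kappa-(n-2)$ we get $sn-f_{n,d-2}\geq f_{m,d-1}-k_{m,d}-(m^2-1)$. Passing from $d-1$ to $d$ multiplies the two binomial summands of $f_{m,d-1}$ by $1+\frac{m-1}{d}$ and $1+\frac{m-1}{d-1}$. Hence $f_{m,d}\leq\frac{m+3}{4}f_{m,d-1}$ and, as $m\geq2$,
\[
f_{m,d-1}-k_{m,d}\geq\frac{3(m-1)}{4m}\,f_{m,4}=(m^2-1)\,\frac{(m+2)(m+7)}{32}\geq m^2-1.
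\]

(3): Here $\kappa=(n+1)(3n+14)/24$. For $n\geq8$ this exceeds $2n-2$, so $t\geq2n-1$ and $s\geq n+1$. For $n=3,4,6,7$ we find $(t,\eps)=(4,0),(6,1),(10,3),(12,2)$.
\end{proof}

For $(n,d)=(5,4)$ the standard choice gives $s=5$, which is one too few, so we argue directly.

\begin{lem}\label{lem:54}
The statement $C_{4,4}$ implies $C_{5,4}$.
\end{lem}

\begin{proof}
Since $f_{5,4}=105=21\cdot5$, it suffices to show that $h_{5,4}(21)=0$. Suppose that some $F\neq0$ is singular at general points $P_1,\dots,P_{21}$. Then the $105$ conditions are dependent. In local coordinates on an affine chart of $Q_5$, this gives a non-trivial relation
\[
\sum_i\bigl(\gamma_iE(P_i)+D_{P_i}E(\xi_i)\bigr)=0\qquad\text{for all } E\in R_{5,4}.
\]
The $21$ simple points impose independent conditions, so some tangent vector $\xi_i$ is non-zero, say $\xi_1$. Move $P_1$ with any velocity $v$, keeping the other points fixed. As the points are general, the rank of the conditions stays constant, so $F$ extends to a family of forms singular at the moving points. Its derivative $\dot F$ is singular at $P_2,\dots,P_{21}$, vanishes at $P_1$, and satisfies $D_{P_1}\dot F=-\Hess_{P_1}F(v,\cdot)$. The relation with $E=\dot F$ gives $\Hess_{P_1}F(v,\xi_1)=0$ for every $v$.

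Thus there is a non-zero quartic singular at all the $P_i$ and with degenerate Hessian at $P_1$. This is a closed condition on the $21$ points, so it holds for every choice of them.

Choose $P_1,\dots,P_7$ general on $Q_5$ and the other $14$ points general on $Y$. As $f_{4,4}=55<14\cdot4$, the statement $C_{4,4}$ shows that such a quartic is $xG$. The cubic $G$ lies in the space $U$ of cubics singular at $P_1,\dots,P_7$, has degenerate Hessian at $P_1$, and vanishes at the $14$ points. By Theorem~\ref{teo:cubics} we have $\dim U=15$.

The closed cone $\Sigma\subset U$ of cubics with degenerate Hessian at $P_1$ is not all of $U$. Indeed, take coordinates $x_1,\dots,x_6$ in which $P_1,\dots,P_6$ are the coordinate points and $P_7=(1,\dots,1)$. Then
\[
(x_1-x_6)(x_2-x_3)(x_4-x_5)+(x_1-x_3)(x_2-x_4)(x_5-x_6)
\]
is singular in $\bbP^5$ at the seven points. Its quadratic part at $P_1$ is $(x_2-x_3)(x_4-x_5)+(x_2-x_4)(x_5-x_6)$. This has rank four, and its kernel is the direction of the line $P_1P_7$, which is transverse to $Q_5$. So its restriction to the tangent space of $Q_5$ is non-degenerate.

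Hence $\dim\Sigma\leq14$. No non-zero element of $U$ vanishes on $Y$, because $h_{5,2}(7)=0$. So vanishing at a general point of $Y$ lowers the dimension of any non-zero closed cone in $U$, and the $14$ points cut $\Sigma$ down to $\{0\}$. Thus $G=0$, a contradiction.
\end{proof}

\begin{teo}\label{teo:final}
The statement $C_{n,d}$ holds for all $n\geq2$ and $d\geq3$.
\end{teo}

\begin{proof}
We use induction on $n+d$. The case $n=2$ is known and the case $d=3$ is Theorem~\ref{teo:cubics}. The case $(n,d)=(5,4)$ follows from Lemma~\ref{lem:54}. In the other cases we make the standard choice. Lemma~\ref{lem:num}(1) and $C_{n,d-1}$ give $h_{n,d-1}(t)=f_{n,d-1}-tn$. We also have $h_{n,d-2}(s)=0$: for $d\geq5$ by Lemma~\ref{lem:num}(2) and $C_{n,d-2}$, and for $d=4$ by Lemma~\ref{lem:num}(3) and Proposition~\ref{prop:d2}. So Corollary~\ref{cor:hyperplane} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
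By Lemma~\ref{lem:terracini}, the dimensions for $d\geq3$ follow from Theorem~\ref{teo:final}. Those for $d=2$ follow from Proposition~\ref{prop:d2}, since $f_{n,2}-\binom{n+2-r}{2}=rn-\binom{r-1}{2}$ for $1\leq r\leq n$. The isotropic rank of a general form is the least $r$ with $h_{n,d}(r)=0$. This is $n+1$ for $d=2$ and $\lceil f_{n,d}/n\rceil$ for $d\geq3$.
\end{proof}

\end{document}
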